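\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\begin{center}
{\LARGE A commutator proof of the conformal invariance\\[2mm]
of the Bloch variety of a torus in $\R^3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grinevich and Schmidt proved that the Bloch variety of an immersed torus
$X:M^2\to\R^3$ is invariant under conformal transformations of $\R^3$.
We give a short proof. For every pair of multipliers except one, the Dirac
operator of the torus is, up to invertible factors, a commutator $[X,B]$,
where $X$ is regarded as a $2\times2$ matrix and $B$ is a ratio of two
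derivatives with constant coefficients. The theorem then reduces to the
identity $[X^{-1},B]=-X^{-1}[X,B]X^{-1}$. Applied to formal series, the same
argument gives the invariance of all higher Willmore functionals of a smooth
torus, without asymptotic analysis.
\end{abstract}

\section{Introduction}

The Willmore functional $\int H^2\,dS$ of a closed surface in $\R^3$ does not
change under conformal transformations of the ambient space. For a torus it is
the first of an infinite series of functionals, the conservation laws of the
Modified Novikov--Veselov (MNV) hierarchy. These are tied to the Bloch variety
$\Gamma$ of the Dirac operator that appears in the Weierstrass representation
of the torus. I.~A.~Taimanov conjectured that $\Gamma$ and all these
functionals are conformally invariant (see \cite{T98}).

P.~G.~Grinevich and M.~U.~Schmidt \cite{GS} proved the invariance of $\Gamma$
by computing the variation of the Bloch functions under infinitesimal
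conformal transformations. They also report a quaternionic proof by
U.~Pinkall, who computed the action of finite transformations on the Bloch
functions. In quaternionic holomorphic geometry one attaches a spectrum to a
M\"obius invariant line bundle \cite{BLPP}, and this spectrum must then be
identified with that of the Dirac operator; see \cite{BT}. Taimanov
\cite{T15} showed that the inversion acts on the Dirac operator by the Moutard
transformation of \cite{YLW}, which preserves the multipliers. In
\cite[\S5.2]{T24} he describes this as the simplest proof.

The idea of the present proof is that a commutator obeys the same Leibniz rule
as a derivative. We show that $\Gamma$, apart from one obvious point, is the
set of multipliers for which a commutator $[X,B]$ has a kernel. The operator
$B$ depends only on the lattice and the multipliers. Under a conformal
transformation $[X,B]$ therefore changes exactly as $dX$ does: it is
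multiplied on both sides by invertible matrices. Its kernel keeps its
dimension, and the theorem follows.

The Moutard proof computes the new potential, integrates a closed form built
from each Bloch function, and adjusts the constant of integration to the
periods. It then has to check that the resulting function solves the new
Dirac equation and is not zero. None of these steps is needed here. We also
use no second spectral problem and no property of $\Gamma$ as an analytic
curve. The only analytic input is the fundamental theorem of calculus along
one period.

Sections~\ref{sec:weier} and~\ref{sec:bloch} recall the definitions. The proof
consists of Lemma~\ref{lem:comm} and the three steps in
Section~\ref{sec:conf}. The higher functionals are treated in the Appendix.

\begin{remark}
Several ingredients are known. Formula (\ref{dX}) below is the matrix form of
the Weierstrass representation used in \cite{GS}. Formula (\ref{KPP}) is the
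description of the Dirac operator as $f\mapsto dX\wedge df$, due to
G.~Kamberov, F.~Pedit and U.~Pinkall \cite{KPP}. The action of the inversion
on the spinor is in \cite{T15}, and integration over one period as in
(\ref{Pinv}) is used in \cite{GS}. What we add is the factorization
(\ref{comm}) and its use for this theorem; we have not found it in the
literature. It has analogues in other fields: the relation between Jacobians
and commutators \cite{CLMS}, the use of commutators as differentials
\cite{Con}, and the duality between a planar conductivity and its inverse
\cite{Kel}.
\end{remark}

\section{The Weierstrass representation}
\label{sec:weier}

Let $X:M^2\to\R^3$ be a smooth immersion of a torus with a basis of cycles
$a,b$. Choose a conformal coordinate $z$ on the universal cover in which $a,b$
correspond to the periods $T_1=1$, $T_2=\tau$, $\operatorname{Im}\tau>0$. It
is unique up to translation. Write $\partial=\partial_z$,
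$\dbar=\partial_{\bar z}$. The Weierstrass representation of $X$ is
\begin{equation}
\label{weier}
d(X_1+iX_2)=i(\bar\Psi_1^2\,dz-\bar\Psi_2^2\,d\bar z),\qquad
dX_3=-\Psi_2\bar\Psi_1\,dz-\Psi_1\bar\Psi_2\,d\bar z,
\end{equation}
where $\Psi=(\Psi_1,\Psi_2)^T$ is annihilated by the Dirac operator
\[
L=\begin{bmatrix}\partial&-U\\ U&\dbar\end{bmatrix}
\]
with a real double-periodic potential $U$.

Let $\Q$ be the algebra of quaternions, that is, of matrices
$\left[\begin{smallmatrix}\alpha&-\bar\beta\\
\beta&\bar\alpha\end{smallmatrix}\right]$ with $\alpha,\beta\in\C$. A star
denotes the conjugate transpose. Put
\[
X=\begin{bmatrix}-iX_3&X_1+iX_2\\ -X_1+iX_2&iX_3\end{bmatrix},\quad
F=\begin{bmatrix}\Psi_1&-\bar\Psi_2\\ \Psi_2&\bar\Psi_1\end{bmatrix},\quad
E=\begin{bmatrix}0&1\\0&0\end{bmatrix}.
\]
This identifies $\R^3$ with the traceless quaternions, for which $X^*=-X$ and
$X^{-1}=-X/|X|^2$. Formulas (\ref{weier}) become
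\begin{equation}
\label{dX}
X_z=iF^*EF,\qquad X_{\bar z}=iF^*E^*F .
\end{equation}
It is convenient to replace $L$ by the operator
\[
\D=\begin{bmatrix}0&1\\-1&0\end{bmatrix}L=E\dbar-E^*\partial+U,
\]
which has the same kernel. We use the following standard facts (see
\cite{T98}). The $\Q$-valued function $F$ is everywhere invertible and is
determined by (\ref{dX}) up to a global sign. Its columns lie in $\ker\D$, and
\[
F(z+T_j)=W_jF(z),\qquad W_j=\pm1 .
\]
We call $F$ the {\bf spinor} of $X$ and write $W=(W_1,W_2)$.

\begin{remark}
For completeness we recall why these facts hold. Since $X$ is a conformal
immersion, $X_z$ is a non-zero nilpotent matrix. The map $F\mapsto iF^*EF$ is
a double covering of the set of such matrices by $\Q\setminus\{0\}$. So $X_z$
has exactly two lifts $\pm F$ to the plane, and the periods permute them. The
second formula in (\ref{dX}) is the adjoint of the first. The matrix
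$N=EF_{\bar z}-E^*F_z$ lies in $\Q$, and $X_{z\bar z}=X_{\bar zz}$ says that
$F^*N=N^*F$. A Hermitian quaternion is a real scalar, so $N=-UF$ for a unique
real periodic function $U$. This is the Dirac equation for the columns of $F$.
\end{remark}

\section{The Bloch variety and a commutator}
\label{sec:bloch}

For $w=(w_1,w_2)\in(\C\setminus\{0\})^2$ let $V_w$ be the space of smooth
functions $\psi:\C\to\C^2$ with $\psi(z+T_j)=w_j\psi(z)$, $j=1,2$. The {\bf
Bloch functions} with multipliers $w$ are the elements of $\ker L|_{V_w}$. The
{\bf Bloch variety} is
\[
\Gamma[X,a,b]=\{w:\ \ker L|_{V_w}\ne0\}.
\]
It always contains $W$, because $\Psi\in V_W$.

Now let $w\neq W$ and put $m=(w_1W_1,w_2W_2)$. Multiplication by $F$ or by
$F^*$ is a bijection between $V_m$ and $V_w$, in either direction. Choose $j$
with $m_j\ne1$, put $T=T_j$, and let
\[
P=T\partial+\bar T\dbar
\]
be the derivative along this period. In operator formulas, matrix functions
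act by multiplication.

\begin{lemma}
\label{lem:comm}
The operator $P$ is invertible on $V_m$. If $B=P^{-1}\dbar$, then on $V_m$
\begin{equation}
\label{comm}
iT\,F^*\,\D\,F=P\,[X,B]\,P .
\end{equation}
In particular, $\ker L|_{V_w}\cong\ker\,[X,B]|_{V_m}$.
\end{lemma}

\noindent Proof. The operator $f\mapsto\int_0^1f(z+tT)\,dt$ preserves $V_m$,
commutes with $\partial$ and $\dbar$, and sends $Pf$ to
$f(z+T)-f(z)=(m_j-1)f$. Hence
\begin{equation}
\label{Pinv}
(P^{-1}f)(z)=\frac1{m_j-1}\int_0^1f(z+tT)\,dt .
\end{equation}
Since $\D$ annihilates the columns of $F$, the Leibniz rule and (\ref{dX})
give
\begin{equation}
\label{KPP}
iF^*\D F=iF^*EF\,\dbar-iF^*E^*F\,\partial=X_z\dbar-X_{\bar z}\partial .
\end{equation}
On the other hand $BP=PB=\dbar$, so
\[
P[X,B]P=PX\dbar-\dbar XP
=(TX_z+\bar TX_{\bar z})\dbar-X_{\bar z}P
=T(X_z\dbar-X_{\bar z}\partial).
\]
Comparing the last two formulas we get (\ref{comm}). \hfill$\square$

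\section{Conformal transformations of $\R^3$}
\label{sec:conf}

Let $g$ be a conformal transformation of $\R^3\cup\{\infty\}$, of either
orientation, which sends no point of $X(M^2)$ to $\infty$. Then
$\tilde X=g\circ X$ is an immersion into $\R^3$ with the same conformal
coordinate $z$. We mark its data by a tilde.

\begin{theorem}
\label{main}
$\Gamma[\tilde X,a,b]=\Gamma[X,a,b]$. Moreover, for every $w\ne W$ the spaces
of Bloch functions of $X$ and $\tilde X$ with multipliers $w$ have the same
dimension.
\end{theorem}

\noindent Proof.

{\bf Step 1}: the chain rule. By Liouville's theorem (see \cite{DFN}), $g$ is
either a similarity or an inversion centred at $p=g^{-1}(\infty)$ followed by
a similarity. Thus
\[
\tilde X=c+\varepsilon\,q^*Xq\qquad\hbox{or}\qquad
\tilde X=c+\varepsilon\,q^*(X-p)^{-1}q,
\]
with constants $c,p\in\R^3$, $q\in\Q\setminus\{0\}$, $\varepsilon=\pm1$. Put
$G=q$ in the first case and $G=(X-p)^{-1}q$ in the second. Then $G$ is a
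periodic, everywhere invertible, $\Q$-valued function. For every linear
operator $A$ that commutes with constant matrices,
\begin{equation}
\label{chain}
[\tilde X,A]=\varepsilon\,G^*\,[X,A]\,G .
\end{equation}
In the first case this is immediate. In the second, apply
$[Y^{-1},A]=-Y^{-1}[Y,A]Y^{-1}$ to $Y=X-p$ and use $Y^*=-Y$.

{\bf Step 2}: $A=\partial$ and $A=\dbar$. Here (\ref{chain}) reads
$d\tilde X=\varepsilon G^*dX\,G$. By (\ref{dX}), the spinor of $\tilde X$ is
$FG$ if $\varepsilon=1$, and $\operatorname{diag}(i,-i)FG$ if
$\varepsilon=-1$. As $G$ is periodic, $\tilde W=W$. In particular $W$ lies in
both Bloch varieties.

{\bf Step 3}: $A=B$. Let $w\ne W$. By Step~2, Lemma~\ref{lem:comm} applies to
$X$ and $\tilde X$ with the same space $V_m$ and the same operator $B$. This
operator commutes with constant matrices, and $G,G^*$ are invertible on $V_m$.
So (\ref{chain}) gives
\[
\ker\tilde L|_{V_w}\ \cong\ \ker\,[\tilde X,B]|_{V_m}\ \cong\
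\ker\,[X,B]|_{V_m}\ \cong\ \ker L|_{V_w}.
\]
The theorem is proved. \hfill$\square$

\begin{example}
{\bf The Moutard formula.} Let $\tilde X=X^{-1}$, so that $G=X^{-1}$. The
isomorphism of Step~3 sends a Bloch function $\psi=Ff$ to
\[
\tilde\psi=FX^{-1}P^{-1}(XPf)
=\psi-FX^{-1}P^{-1}\bigl((TX_z+\bar TX_{\bar z})f\bigr).
\]
This is the Moutard transformation of \cite{YLW,T15}, with its constant of
integration already fixed. Thus the correspondence between Bloch functions is
the known one, although the proof does not need to write it down.
\end{example}

\begin{remark}
We make no claim about the dimension of the kernel at $w=W$. The curve that
parametrizes the Bloch functions, unlike the set of multipliers $\Gamma$, can
acquire double points under conformal transformations; see \cite{GT}.
\end{remark}

\section{Appendix. The MNV conservation laws}

This section is not used in the proof of Theorem~\ref{main}. In \cite{GS} the
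higher Willmore functionals are defined by a formal solution of the Dirac
equation. Their relation to $\Gamma$ rests on an asymptotic expansion
(Statement~2 there), which is not proved in that paper for general smooth
potentials. Our argument applies directly to the formal solution.

Let $k=\sum_{n\ge1}k_n\lambda^{-n}$ be a formal series with complex
coefficients. For $s=(1,1)$ or $s=W$ let $V_s(k)$ be the space of formal
expressions
\[
e^{\lambda\bar z+kz}\sum_{n\ge n_0}f_n\lambda^{-n},\qquad
f_n\in V_s,\quad n_0\in\mathbb{Z}.
\]
The operators $\partial$ and $\dbar$ act on the sum as $\partial+k$ and
$\dbar+\lambda$. Angle brackets will denote the mean value over the torus with
respect to the flat measure.

\begin{lemma}
\label{lem:formal}
There is exactly one series $k=h(\lambda)=\sum_{n\ge1}h_n\lambda^{-n}$ for
which $L$ has a non-zero kernel in $V_{(1,1)}(k)$.
\end{lemma}

\noindent Proof. For $\psi=e^{\lambda\bar z+kz}(\phi,\chi)^T$ the equation
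$L\psi=0$ is equivalent to
\[
\chi=-(\lambda+\dbar)^{-1}U\phi,\qquad
\partial\phi+k\phi+U(\lambda+\dbar)^{-1}U\phi=0,
\]
where the inverse is expanded in powers of $\lambda^{-1}$. If $\psi\ne0$, then
$\phi\ne0$. The leading coefficient of $\phi$ is periodic and annihilated by
$\partial$, so it is a non-zero constant. After dividing by the scalar series
$\langle\phi\rangle$ we may assume that
$\phi=1+\sum_{n\ge1}\phi_n\lambda^{-n}$ with $\langle\phi_n\rangle=0$. The
coefficient of $\lambda^{-n}$ in the second equation then has the form
\[
\partial\phi_n+k_n=R_n,
\]
where the periodic function $R_n$ depends only on $U$ and on $\phi_l,k_l$ with
$l<n$. The operator $\partial$ is bijective on smooth periodic functions with
zero mean. So this equation has exactly one solution, with
$k_n=\langle R_n\rangle$. Induction on $n$ gives existence and uniqueness.
\hfill$\square$

\medskip

The formal solution of \cite[\S5.1]{GS} is, up to a constant factor, of the
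above form. Hence the numbers $h_n$ are the higher Willmore functionals defined
there. The first is $h_1=-\langle U^2\rangle$, which is proportional to
$\int H^2\,dS$.

\begin{theorem}
For every smooth immersed torus, all the functionals $h_n$ are invariant under
conformal transformations of $\R^3$.
\end{theorem}

\noindent Proof. Take $T=1$. On $V_W(k)$ the operator $P$ acts as
$\lambda+(k+\partial+\dbar)$, so it is inverted by a geometric series in
$\lambda^{-1}$. The inverse commutes with $\dbar$ and with constant matrices.
The spinors $F$, $\tilde F$ and their adjoints are bijections between $V_W(k)$
and $V_{(1,1)}(k)$. The computations that gave (\ref{comm}) and (\ref{chain})
used nothing else except the Leibniz rule, so both identities hold on
$V_W(k)$. As in Step~3, the kernels of $L$ and $\tilde L$ in $V_{(1,1)}(k)$ are
isomorphic for every $k$. By Lemma~\ref{lem:formal}, $\tilde h=h$.
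\hfill$\square$

\end{document}
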